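\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bL}{\bm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\Et}{E_{\mathrm{tot}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
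\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The Cahn--Hilliard--Darcy--Forchheimer system with surfactant:\\
Short proofs of existence and convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Grasselli, Ouyang, Poiatti and Wu (arXiv:2603.22172) studied a Darcy--Forchheimer law coupled with two Cahn--Hilliard equations with singular potentials and a mass source. They proved that global weak solutions exist and converge to a single equilibrium. We give short proofs of both results. Existence follows from a time discretization in which each step is one monotone equation. Convergence follows from a Palais--Smale property of the free energy in $H^2$, which yields a gradient inequality valid near a whole energy level. No De Giorgi iteration and no separation property of the trajectory are needed, and the gradient inequality is derived from the finite-dimensional one of {\L}ojasiewicz. The argument also removes an integrability hypothesis on the mass source and weakens the decay hypothesis.
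\end{abstract}

\section{Introduction}

Surfactants change the interfacial tension between two fluids, and with it the way the mixture moves through a porous medium. Diffuse-interface models describe this by a phase field $\phi\in[-1,1]$ and a surfactant concentration $\psi\in[0,1]$, both transported by the seepage velocity $\bu$. When inertial drag matters, Darcy's law is corrected by the superlinear Forchheimer term.

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain and let $r>2$. The following system in $Q=\Omega\times(0,\infty)$ was introduced in \cite{GOPW}:
\begin{align}
&\alpha\partial_t\bu+\nu(\phi,\psi)\bu+\eta(\phi,\psi)|\bu|^{r-2}\bu+\nabla\pi=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\qquad \dv\bu=0,\label{sys1}\\
&\partial_t\phi+\bu\cdot\nabla\phi+\sigma_1(\phi)(\ol\phi-c)=\dv(m_\phi(\phi)\nabla\mu_\phi),\\
&\partial_t\psi+\bu\cdot\nabla\psi=\dv(m_\psi(\psi)\nabla\mu_\psi),\\
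&\mu_\phi=-\Delta\phi+\sigma_2\mathcal N(\phi-\ol\phi)+F_\phi'(\phi)+\partial_\phi G(\phi,\psi),\label{mu1}\\
&\mu_\psi=-\beta\Delta\psi+F_\psi'(\psi)+\partial_\psi G(\phi,\psi).\label{mu2}
\end{align}
A bar denotes the mean over $\Omega$, and $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on functions of mean zero. The boundary and initial conditions are
\begin{equation}\label{bic}
\begin{aligned}
&\bu\cdot\mathbf n=\partial_{\mathbf n}\phi=\partial_{\mathbf n}\psi=\partial_{\mathbf n}\mu_\phi=\partial_{\mathbf n}\mu_\psi=0\quad\text{on }\partial\Omega\times(0,\infty),\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0),\qquad \bu|_{t=0}=\bu_0\ \text{ if }\alpha>0.
\end{aligned}
\end{equation}
The total energy is $\Et=\frac\alpha2\|\bu\|_{L^2}^2+E(\phi,\psi)$, with free energy
\[
E(\phi,\psi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac\beta2|\nabla\psi|^2+\frac{\sigma_2}2|\nabla\mathcal N(\phi-\ol\phi)|^2+F_\phi(\phi)+F_\psi(\psi)+G(\phi,\psi)\Big)\dd x .
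\]
The potentials $F_\phi,F_\psi$ are singular, of Flory--Huggins type. A related Forchheimer model with a regular potential is treated in \cite{BF}, and strong solutions of the present system with $\alpha=0$ are studied in \cite{GOW}.

This paper gives simpler proofs of the two results of \cite{GOPW}:
\begin{itemize}
\item the existence of global weak solutions (Theorem \ref{thm1});
\item their convergence to a single equilibrium (Theorem \ref{thm2}).
\end{itemize}
The convergence theorem is obtained in full, under weaker hypotheses. So is the existence theorem, except for one global-in-time integrability property of $\bu$ listed in \cite{GOPW}. We obtain that property only under the hypotheses that give convergence; see Remark \ref{rem:exc}.

The existence proof in \cite{GOPW} follows \cite{ADG}. It regularizes the mobilities and the data, discretizes $G$ by difference quotients, and solves each time step by the Leray--Schauder principle. We take the velocity and the chemical potentials as unknowns and use the convex splitting of \cite{Eyre}. The transport and capillary terms are then skew-symmetric, so each step is a monotone equation, and nothing has to be regularized. Solving such schemes by monotonicity is an idea from numerical analysis, see \cite{HW} and, for a Darcy model, \cite{HS}. The limit is identified by Minty's argument, as in \cite{GOPW}. The pressure is recovered from an elementary $L^2$ bound for the capillary force.

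Convergence to equilibrium with a singular potential was first proved by Abels and Wilke \cite{AW}. Their solutions are eventually bounded in $H^2$, and hence eventually separated from the pure phases. Grasselli and Poiatti \cite{GP} dispensed with this regularity. They distinguish good times, at which the dissipation is bounded, from bad times, and prove separation at good times by a De Giorgi iteration. The proof in \cite{GOPW} adapts their method and quotes a {\L}ojasiewicz--Simon inequality from \cite{O}.

Our argument rests on the same insight as \cite{GP}, that only times of moderate dissipation matter. The simplification is to apply the $H^2$ compactness used in \cite{AW} to a \emph{sequence of states} whose dissipation tends to zero. Such a sequence has a subsequence converging in $H^2$ to a separated equilibrium (Lemma \ref{lem:PS}). This one fact describes the $\omega$-limit set. It also turns Simon's local inequality \cite{Simon}, whose proof we include, into an inequality with no hypothesis of separation or of closeness to an equilibrium (Lemma \ref{lem:LS}). Making local gradient inequalities uniform by compactness is a familiar device, cf.\ \cite{BST}. Finally, the mass source has a fixed sign, so it can be absorbed into a Lyapunov function without any hypothesis.

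Section \ref{sec2} contains the notation and the statements. Existence is proved in Section \ref{sec3} and convergence in Section \ref{sec4}.

\section{Main Results}\label{sec2}

\subsection{Preliminaries}

We write $z=(z_1,z_2)=(\phi,\psi)$ and $\mu=(\mu_1,\mu_2)=(\mu_\phi,\mu_\psi)$, and we index $F_i$ and $m_i$ in the same way. Put $\beta_1=1$, $\beta_2=\beta$, and
\[
K=K_1\times K_2=[-1,1]\times[0,1],\qquad o=(o_1,o_2)=(0,\tfrac12).
\]
We use the spaces
\[
H=L^2(\Omega)^2,\qquad V=H^1(\Omega)^2,\qquad W=\{z\in H^2(\Omega)^2:\partial_{\mathbf n}z=0\}
\]
and the set $\cK=\{z\in H: z\in K\text{ a.e.}\}$. We let $E=+\infty$ outside $V\cap\cK$. The subscript $(0)$ indicates mean zero. All $L^2(\Omega)$ norms and inner products are written $\|\cdot\|$ and $(\cdot,\cdot)$. The space $\bL^s_\sigma$ is the closure in $L^s(\Omega)^d$ of the smooth, compactly supported, divergence-free fields, and $s'=s/(s-1)$. The subscripts $\loc$ and $\uloc$ refer to the time interval $[0,\infty)$; the second means that the norms on $(t,t+1)$ are bounded uniformly in $t$. The letter $C$ denotes constants that may depend on the data.

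When $\partial\Omega$ is of class $C^2$, we have $\|z\|_W\le C(\|\Delta z\|+\|z\|)$, and $W$ embeds compactly into $V$ and into $C(\ol\Omega)^2$. For $1<s<\infty$ the Helmholtz decomposition $L^s(\Omega)^d=\bL^s_\sigma\oplus\nabla W^{1,s}_{(0)}(\Omega)$ holds. Its projection $\mathbb P$ onto $\bL^s_\sigma$ is bounded, and $(\bL^s_\sigma)^*=\bL^{s'}_\sigma$ \cite[Section III.1]{Galdi}. We also use three classical results.

\begin{itemize}
\item[(T1)] \emph{Monotone operators.} Let $X$ be a reflexive Banach space and let $\mathcal T:X\to X^*$ be monotone and continuous. If $\langle\mathcal TU,U\rangle>0$ on a sphere $\|U\|_X=\rho$, then $\mathcal T$ has a zero. (The variational inequality on the ball has a solution by \cite[Chapter III, Theorem 1.4]{KS}, and this solution cannot lie on the sphere.)

\item[(T2)] \emph{Chain rules.} Let $\Phi:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, with bounded sublevel sets. Let $z\in H^1(0,T;V^*)\cap C([0,T];H)$ and $w\in L^2(0,T;V)$ satisfy $w\in\partial\Phi(z)$ a.e. Then $\Phi(z)$ is absolutely continuous on $[0,T]$, with derivative $\langle\partial_tz,w\rangle$. This is \cite[Lemme 3.3]{Brezis} in the Hilbert space $V^*$.

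Likewise, if $\bu\in L^r(0,T;\bL^r_\sigma)\cap W^{1,r'}(0,T;\bL^{r'}_\sigma)$, then $\bu\in C([0,T];\bL^2_\sigma)$, and $\frac12\|\bu\|^2$ is absolutely continuous with derivative $\langle\partial_t\bu,\bu\rangle$ \cite[Proposition 23.23]{Z}.

\item[(T3)] \emph{{\L}ojasiewicz's inequality} \cite{Loj}. If $\mathcal G$ is real analytic near $0\in\mathbb R^n$, there is $p\in(1,2]$ such that $|\mathcal G(\xi)-\mathcal G(0)|\le C|\nabla\mathcal G(\xi)|^p$ near $0$.
\end{itemize}

\subsection{Statement of results}

The following hypotheses, which contain the setting of \cite{GOPW}, are in force throughout.

\begin{assumption}
The boundary $\partial\Omega$ is of class $C^2$, and $r>2$, $\alpha\ge0$, $\beta>0$, $\sigma_2\ge0$, $c\in(-1,1)$.
\begin{itemize}
\item[(H1)] $F_i\in C(K_i)\cap C^2(\inte K_i)$, $\inf F_i''>0$ and $F_i(o_i)=F_i'(o_i)=0$. The derivative $F_i'$ tends to $-\infty$ at the left endpoint of $K_i$ and to $+\infty$ at the right one. The function $G\in C^2(\mathbb R^2)$ is bounded together with its derivatives of order at most two.
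\item[(H2)] The functions $m_1,m_2,\nu,\eta,\sigma_1$ are bounded and continuous. The first four have positive lower bounds, and $\sigma_1\ge0$.
\item[(H3)] $z_0=(\phi_0,\psi_0)\in V\cap\cK$, $\ol{z_0}\in\inte K$, and $\bu_0\in\bL^2_\sigma$. If $\alpha=0$, the datum $\bu_0$ plays no role.
\end{itemize}
\end{assumption}

Let $X=\bL^r_\sigma\times V$, with elements $U=(\bu,\mu)$. For $y\in\cK$ define $S(y)=(\sigma_1(y_1)(\ol{y_1}-c),0)$, and define $B_y:X\to X^*$ by
\begin{align*}
\langle B_yU,(\bv,\zeta)\rangle={}&\int_\Omega\big(\nu(y)+\eta(y)|\bu|^{r-2}\big)\bu\cdot\bv\dd x+\sum_i\int_\Omega m_i(y_i)\nabla\mu_i\cdot\nabla\zeta_i\dd x\\
&+\sum_i\int_\Omega y_i\,(\nabla\mu_i\cdot\bv-\nabla\zeta_i\cdot\bu)\dd x .
\end{align*}
The last sum is skew-symmetric, so $\langle B_yU,U\rangle$ is the usual dissipation.

\begin{definition}\label{def}
A \emph{global weak solution} of \eqref{sys1}--\eqref{bic} is a triple $(\bu,z,\mu)$ with
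\begin{gather*}
\bu\in L^r_\loc(\bL^r_\sigma),\qquad \bu\in BC([0,\infty);\bL^2_\sigma)\cap W^{1,r'}_\loc(\bL^{r'}_\sigma)\ \text{ if }\alpha>0,\\
z\in BC([0,\infty);V)\cap L^2_\loc(W)\cap H^1_\loc(V^*),\qquad z\in\inte K\ \text{ a.e. in }Q,\\
\mu\in L^2_\loc(V),\qquad F_i'(z_i)\in L^2_\loc(L^2(\Omega)),
\end{gather*}
which attains the initial data, satisfies \eqref{mu1}--\eqref{mu2} a.e. in $Q$, and solves
\begin{equation}\label{weak}
(\alpha\partial_t\bu,\partial_tz)+B_zU+(\bm 0,S(z))=0\quad\text{in }X^*,\ \text{for a.e. }t>0 .
\end{equation}
In addition, for all $t\ge0$,
\begin{gather}
\ol\phi(t)=c+(\ol{\phi_0}-c)\exp\Big(-\int_0^t\ol{\sigma_1(\phi)}\dd\tau\Big),\qquad\ol\psi(t)=\ol{\psi_0},\label{mass}\\
\Et(t)+\int_0^t\big(\langle B_zU,U\rangle+(S(z),\mu)\big)\dd\tau=\Et(0).\label{energy}
\end{gather}
\end{definition}

By density of smooth test functions, this is the notion of solution used in \cite{GOPW}.

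\begin{theorem}\label{thm1}
\emph{(1)} Problem \eqref{sys1}--\eqref{bic} has a global weak solution. For each such solution there is a unique $\pi\in L^{r'}_\loc(W^{1,r'}_{(0)}(\Omega))$ for which \eqref{sys1} holds a.e. in $Q$.

\emph{(2)} Every global weak solution satisfies
\begin{gather*}
\bu\in L^2(0,\infty;\bL^2_\sigma)\cap L^r(0,\infty;\bL^r_\sigma),\qquad|\nabla\mu|\in L^2(Q),\qquad\partial_tz\in L^2(0,\infty;V^*),\\
z\in L^2_\uloc(W),\qquad\mu\in L^2_\uloc(V),\qquad F_i'(z_i)\in L^2_\uloc(L^2(\Omega)).
\end{gather*}
If $\alpha>0$, then $\partial_t\bu\in L^2(0,\infty;\bL^2_\sigma)+L^{r'}(0,\infty;\bL^{r'}_\sigma)$, and in particular $\bu\in W^{1,r'}_\uloc(\bL^{r'}_\sigma)$.
\end{theorem}

We turn to the long-time behavior. Let $\cS$ be the set of $z\in W$ with $z\in\inte K$ a.e. and $F_i'(z_i)\in L^2(\Omega)$ for which the right-hand sides of \eqref{mu1}--\eqref{mu2} are constant. By Lemma \ref{lem:A} below, each such $z$ stays away from $\partial K$. Hence the further condition $F_i''(z_i)|\nabla z_i|^2\in L^1(\Omega)$ imposed in \cite{GOPW} holds automatically.

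Let $\omega(z)$ be the set of weak limits in $V$ of sequences $z(t_n)$ with $t_n\to\infty$. For $\alpha>0$, define $\omega(\bu,z)$ in the same way in $\bL^2_\sigma\times V$. By \eqref{mass}, the mean $\ol\phi$ is monotone, and we set
\begin{equation}\label{q}
q(t)=\Big|\ol\phi(t)-\lim_{s\to\infty}\ol\phi(s)\Big|=\int_t^\infty\ol{\sigma_1(\phi)}\,|\ol\phi-c|\dd\tau=\frac1{|\Omega|}\int_t^\infty\|S(z)\|_{L^1}\dd\tau .
\end{equation}
For convergence to a single point we assume
\begin{itemize}
\item[(H1*)] $F_i$ is real analytic in $\inte K_i$, and $G$ is real analytic in $\inte K$.
\end{itemize}

\begin{theorem}\label{thm2}
Let $(\bu,z,\mu)$ be any global weak solution.

\emph{(1)} As $t\to\infty$, $\bu(t+\cdot)\to\bm0$ in $L^r(0,T;\bL^r_\sigma)$ for every $T>0$. If $\alpha>0$, then $\|\bu(t)\|\to0$.

\emph{(2)} The set $\omega(z)$ is a nonempty subset of $\cS$, it is compact in $W$, and $\dist_V(z(t),\omega(z))\to0$. There is $\delta_1>0$ such that every $z_*=(\phi_*,\psi_*)\in\omega(z)$ satisfies $S(z_*)=0$ and
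\[
\|\phi_*\|_{L^\infty}\le1-2\delta_1,\qquad\|\psi_*-\tfrac12\|_{L^\infty}\le\tfrac12-2\delta_1 .
\]
If $\alpha>0$, then $\omega(\bu,z)=\{\bm0\}\times\omega(z)$, and the distance in $\bL^2_\sigma\times V$ from $(\bu(t),z(t))$ to this set tends to zero.

\emph{(3)} Assume \emph{(H1*)} and
\begin{equation}\label{decay}
\int_0^\infty q(t)^\gamma\dd t<\infty\quad\text{for some }\gamma\in(0,1).
\end{equation}
Then $\omega(z)=\{z_\infty\}$ for some $z_\infty\in\cS$, and $\|z(t)-z_\infty\|_V\to0$. If $\alpha>0$, then also $\bu\in W^{1,r'}(0,\infty;\bL^{r'}_\sigma)$.
\end{theorem}

\begin{remark}
In \cite{GOPW}, Theorem \ref{thm1}(2) and all of Theorem \ref{thm2} are stated under the hypothesis $S(z)\in L^1(0,\infty;L^{6/5})$, which we do not need. For Theorem \ref{thm2}(3) it is further assumed there that, for some $\rho>0$,
\[
\sup_{t\ge0}\,t^{2(1+\rho)}q(t)<\infty\qquad\text{and}\qquad\sup_{t\ge0}\,t^{1+\rho}\int_t^\infty\|S(z)\|_{L^{6/5}}\dd\tau<\infty .
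\]
Either condition alone gives $q(t)\le C(1+t)^{-1-\rho}$, and therefore \eqref{decay}.
\end{remark}

\begin{remark}\label{rem:exc}
For $\alpha>0$, \cite[Theorem 2.1(2)]{GOPW} lists $\bu\in W^{1,r'}(0,\infty;\bL^{r'}_\sigma)$ among the consequences of the energy estimate. That estimate makes $\bu$ and $\nabla\mu$ square integrable in time. On the half-line this does not imply integrability with the exponent $r'<2$, and no further argument is given there. We do not know whether the property holds in that generality. We prove its uniformly local form for all solutions, and the global form under the hypotheses of Theorem \ref{thm2}(3). The global form is not used in any proof.
\end{remark}

\section{Existence of Global Weak Solutions}\label{sec3}

\subsection{Convex splitting and time discretization}

For $\lambda>0$ put $f_i(s)=F_i(s)+\frac\lambda2(s-o_i)^2\ge0$. Then $E=J-\Gamma$, where
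\begin{align*}
J(z)&=\sum_i\int_\Omega\Big(\frac{\beta_i}2|\nabla z_i|^2+f_i(z_i)\Big)\dd x\qquad(J=+\infty\text{ outside }V\cap\cK),\\
\Gamma(z)&=\frac\lambda2\|z-o\|^2-\frac{\sigma_2}2\|\nabla\mathcal N(\phi-\ol\phi)\|^2-\int_\Omega G(z)\dd x .
\end{align*}
Fix $\lambda$ so large that $\Gamma$ is uniformly convex on $H$. Both $J$ and $\Gamma$ then satisfy the hypotheses on $\Phi$ in (T2). The gradient $g$ of $\Gamma$ is Lipschitz on $H$, and
\begin{equation}\label{g}
\|g(z)\|_V\le C(1+\|z\|_V)\ \text{ for }z\in V,\qquad\|g(z)\|_{L^\infty}\le C\ \text{ for }z\in\cK .
\end{equation}
Apart from $\frac12\sum_i\beta_i\|\nabla z_i\|^2$, all terms of $E$ are bounded and continuous on $\cK$. Since weak convergence and convergence of norms give strong convergence,
\begin{equation}\label{strong}
z_n\to z\text{ in }H\ \text{ and }\ E(z_n)\to E(z)<\infty\qquad\Longrightarrow\qquad z_n\to z\text{ in }V .
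\end{equation}

Let $\cD=\{z\in W: z\in\inte K\text{ a.e.},\ f_i'(z_i)\in L^2(\Omega)\}$, and define $A:\cD\to H$ by
\[
(Az)_i=-\beta_i\Delta z_i+f_i'(z_i).
\]
Equations \eqref{mu1}--\eqref{mu2} read $\mu=Az-g(z)$. Convexity and integration by parts give $Az\in\partial J(z)$. Put
\[
D(U)=\big(\|\bu\|^2+\|\bu\|_{L^r}^r+\|\nabla\mu\|^2\big)^{1/2}.
\]
There is $\kappa>0$ such that, for $z,\tilde z\in\cD$, $y\in\cK$ and $U,\tilde U\in X$,
\begin{align}
(Az-A\tilde z,z-\tilde z)&\ge\kappa\|z-\tilde z\|_V^2,\label{monA}\\
\langle B_yU-B_y\tilde U,U-\tilde U\rangle&\ge\kappa D(U-\tilde U)^2 .\label{monB}
\end{align}
For \eqref{monB} we use skew-symmetry and the inequality $(|a|^{r-2}a-|b|^{r-2}b)\cdot(a-b)\ge2^{2-r}|a-b|^r$ in $\mathbb R^d$.

Part (1) of the next lemma is well known, cf.\ \cite{AW}. Part (2) is needed only for the pressure.

\begin{lemma}\label{lem:A}
\emph{(1)} The map $A:\cD\to H$ is bijective. Its inverse $R$ is monotone and Lipschitz from $H$ to $V$, and
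\[
\|z\|_W+\sum_i\|f_i'(z_i)\|\le C(1+\|Az\|).
\]
If $Az$ is bounded, then $z(\ol\Omega)\subset\inte K$.

\emph{(2)} If $Az\in V$, then $\|(Az)_i\nabla z_i\|\le C\|Az\|_V$ for $i=1,2$.
\end{lemma}

\begin{proof}
The components decouple, so we drop the index $i$ and write $K_i=[a,b]$.

(1) Let $w\in L^\infty(\Omega)$. Choose $a<a'\le b'<b$ with $f'(b')=-f'(a')=\|w\|_{L^\infty}$, and extend $f'|_{[a',b']}$ to $\mathbb R$ with slope one. With this nonlinearity, the Neumann problem $-\beta\Delta z+f'(z)=w$ has an $H^2$ solution, obtained by minimizing a uniformly convex functional. Testing with $(z-b')^+$ and $(a'-z)^+$ gives $a'\le z\le b'$, so $Az=w$. Since $(-\Delta z,f'(z))=\int_\Omega f''(z)|\nabla z|^2\dd x\ge0$, we have
\begin{equation}\label{ell}
\beta^2\|\Delta z\|^2+\|f'(z)\|^2\le\|w\|^2 .
\end{equation}
For $w\in L^2(\Omega)$, take bounded $w_n\to w$ in $L^2(\Omega)$. By \eqref{monA} and \eqref{ell}, the solutions $z_n$ converge to some $z$, strongly in $H^1$ and weakly in $H^2$, and a.e. along a subsequence. Fatou's lemma and \eqref{ell} show that $a<z<b$ a.e. Hence $f'(z_n)\to f'(z)$ a.e. and weakly in $L^2$. Thus $Az=w$, and \eqref{ell} persists. Injectivity and the properties of $R$ follow from \eqref{monA}.

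(2) Let $w=Az$ and $v=\min(w^+,n)$. Testing with $v^2(z-b)\in H^1(\Omega)$ gives
\[
\beta\|v\nabla z\|^2=\int_\Omega v^2(f'(z)-w)(b-z)\dd x+2\beta\int_\Omega(b-z)\,v\nabla z\cdot\nabla v\dd x .
\]
Here $v^2w\ge0$, and $f'(z)(b-z)\le f(b)$ by convexity. The right-hand side is therefore at most $f(b)\|v\|^2+C\|v\nabla z\|\|\nabla v\|$, so $\|v\nabla z\|\le C\|w\|_{H^1}$. Let $n\to\infty$. The negative part is treated in the same way, with $v=\min(w^-,n)$ and the test function $v^2(z-a)$.
\end{proof}

Let $\Sigma\subset\inte K$ be the segment joining $\ol{z_0}$ to $(c,\ol{\psi_0})$, and let $\delta=\dist(\Sigma,\partial K)>0$. By \eqref{mass}, the mean of a weak solution stays in $\Sigma$. The following is a form of the classical estimate for the mean of the chemical potential, cf.\ \cite{KNP}.

\begin{lemma}\label{lem:mean}
Let $z\in\cD$, $y\in\cK$ and $\mu=Az-g(y)\in V$. For every $b\in H$ with $\ol b\in\Sigma$,
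\begin{equation}\label{mean}
\delta|\Omega|\,|\ol\mu|\le(\mu,z-b)+C(1+\|b\|\|\nabla\mu\|).
\end{equation}
If $\ol z\in\Sigma$, then
\begin{equation}\label{key}
\|\mu\|_V+\|z\|_W+\sum_i\|f_i'(z_i)\|\le C(1+\|\nabla\mu\|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\ol b+\delta e\in K$, where $e$ is a unit vector with $e\cdot\ol\mu=|\ol\mu|$. Since $Az\in\partial J(z)$ and $J\ge0$, we have $(\mu,\xi-z)\le J(\xi)+C\le C$. Now \eqref{mean} follows from Poincar\'e's inequality and the identity
\[
\delta|\Omega|\,|\ol\mu|=(\mu,\xi-\ol b)=(\mu,\xi-z)+(\mu,z-b)+(\mu-\ol\mu,b).
\]
For \eqref{key}, take $b=z$ and apply Lemma \ref{lem:A}(1).
\end{proof}

\begin{proposition}\label{prop:step}
Let $h>0$ with $h\sup\sigma_1\le1$. Given $\bu^k\in\bL^2_\sigma$ and $z^k\in V\cap\cK$ with $\ol{z^k}\in\Sigma$, there are $U^{k+1}=(\bu^{k+1},\mu^{k+1})\in X$ and $z^{k+1}\in\cD$ such that
\begin{equation}\label{scheme}
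\begin{gathered}
\big(\alpha(\bu^{k+1}-\bu^k),\,z^{k+1}-z^k\big)+hB_{z^k}U^{k+1}+h(\bm0,S(z^k))=0\quad\text{in }X^*,\\
\mu^{k+1}=Az^{k+1}-g(z^k).
\end{gathered}
\end{equation}
Moreover, $\ol{z^{k+1}}\in\Sigma$ and
\begin{equation}\label{denergy}
\Et(\bu^{k+1},z^{k+1})+h\langle B_{z^k}U^{k+1},U^{k+1}\rangle+h(S(z^k),\mu^{k+1})\le\Et(\bu^k,z^k).
\end{equation}
\end{proposition}

\begin{proof}
Put $b=z^k-hS(z^k)$. Its mean is a convex combination of $\ol{z^k}$ and $(c,\ol{\psi_0})$, so $\ol b\in\Sigma$. The operator
\[
\mathcal TU=\big(\alpha(\bu-\bu^k),\,R(\mu+g(z^k))-b\big)+hB_{z^k}U
\]
is continuous and monotone from $X$ to $X^*$. By \eqref{monB} and \eqref{mean},
\[
\langle\mathcal TU,U\rangle\ge h\kappa D(U)^2+\delta|\Omega|\,|\ol\mu|-C(1+\|\nabla\mu\|)-\frac\alpha4\|\bu^k\|^2,
\]
which tends to $+\infty$ as $\|U\|_X\to\infty$. By (T1), $\mathcal T$ has a zero $U^{k+1}$. With $z^{k+1}=R(\mu^{k+1}+g(z^k))$, this is \eqref{scheme}.

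Constant test functions give $\ol{z^{k+1}}=\ol b$. Testing with $U^{k+1}$ gives \eqref{denergy}, because the convexity of $J$, $\Gamma$ and $\|\cdot\|^2$ yields
\[
\Et(\bu^{k+1},z^{k+1})-\Et(\bu^k,z^k)\le\alpha(\bu^{k+1}-\bu^k,\bu^{k+1})+(z^{k+1}-z^k,\mu^{k+1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\emph{Step 1. Compactness.} Let $h=1/N$ with $N$ a large integer, and iterate Proposition \ref{prop:step} from $(\bu_0,z_0)$. On $(kh,(k+1)h]$ set $U_h=(\bu_h,\mu_h)=U^{k+1}$, $z_h=z^{k+1}$ and $y_h=z^k$. Let $\hat\bu_h,\hat z_h$ be the piecewise affine interpolants. For $T\in\mathbb N$, put $\cX=L^r(0,T;\bL^r_\sigma)\times L^2(0,T;V)$.

By \eqref{key}, we have $|(S(y_h),\mu_h)|\le C(1+\|\nabla\mu_h\|)$. Summing \eqref{denergy} and using \eqref{monB} and \eqref{key}, we find that
\[
U_h,\qquad \hat z_h,\qquad \alpha\hat\bu_h\qquad\text{are bounded in}\qquad\cX,\qquad C([0,T];V),\qquad C([0,T];\bL^2_\sigma),
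\]
respectively. Hence $B_{y_h}U_h$ is bounded in $\cX^*$, and by \eqref{scheme} so is $(\alpha\partial_t\hat\bu_h,\partial_t\hat z_h)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence and for every $T$,
\[
U_h\rightharpoonup U\text{ in }\cX,\qquad B_{y_h}U_h\rightharpoonup\Xi\text{ in }\cX^*,\qquad\hat z_h\to z\text{ in }C([0,T];H).
\]
The differences $z_h-\hat z_h$ and $y_h-\hat z_h$ are bounded in $V$ and are $O(h^{1/2})$ in $V^*$, uniformly on $(0,T)$. So $z_h,y_h\to z$ in $L^\infty(0,T;H)$, and $S(y_h)\to S(z)$ in $L^2(0,T;H)$. If $\alpha>0$, then $\hat\bu_h-\bu_h=O(h)$ in $L^{r'}(0,T;\bL^{r'}_\sigma)$. In that case $\hat\bu_h\rightharpoonup\bu$ in $W^{1,r'}(0,T;\bL^{r'}_\sigma)$, and so $\hat\bu_h(T)\rightharpoonup\bu(T)$ in $\bL^2_\sigma$. The limit therefore attains the initial data and satisfies
\begin{equation}\label{limit}
(\alpha\partial_t\bu,\partial_tz)+\Xi+(\bm0,S(z))=0\quad\text{in }\cX^* .
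\end{equation}

\emph{Step 2. The chemical potential.} We have $Az_h=\mu_h+g(y_h)\rightharpoonup w:=\mu+g(z)$ in $L^2(0,T;H)$, while $z_h$ converges strongly. By \eqref{monA},
\[
\kappa\int_0^T\|z_h-Rw\|_V^2\dd t\le\int_0^T(Az_h-w,z_h-Rw)\dd t\longrightarrow0 .
\]
Hence $z=Rw$, that is, $\mu=Az-g(z)$. Lemma \ref{lem:A}(1) gives $z\in L^2(0,T;W)$ and $F_i'(z_i)\in L^2(0,T;L^2(\Omega))$. By \eqref{g}, both $g(z)$ and $Az$ belong to $L^2(0,T;V)$. So (T2) applies to $J(z)$, to $\Gamma(z)$ and, if $\alpha>0$, to $\bu$. Together with \eqref{limit}, it gives
\begin{equation}\label{limenergy}
\Et(t)+\int_0^t\big(\langle\Xi,U\rangle+(S(z),\mu)\big)\dd\tau=\Et(0)\qquad\text{for all }t\ge0 .
\end{equation}
Since $E(z)$ is continuous in time, \eqref{strong} shows that $z\in C([0,\infty);V)$.

\emph{Step 3. Identification of $\Xi$.} Sum \eqref{denergy} up to time $T$ and compare with \eqref{limenergy}. The lower semicontinuity of the energy gives
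\[
\limsup_{h\to0}\int_0^T\langle B_{y_h}U_h,U_h\rangle\dd t\le\int_0^T\langle\Xi,U\rangle\dd t .
\]
By dominated convergence, $B_{y_h}U\to B_zU$ strongly in $\cX^*$. Therefore, by \eqref{monB},
\[
\kappa\limsup_{h\to0}\int_0^TD(U_h-U)^2\dd t\le\limsup_{h\to0}\int_0^T\langle B_{y_h}U_h-B_{y_h}U,U_h-U\rangle\dd t\le0 .
\]
Thus $\bu_h$ converges strongly in $L^r$ and $\nabla\mu_h$ converges strongly in $L^2$, so $\Xi=B_zU$. This proves \eqref{weak} and \eqref{energy}. Testing \eqref{weak} with constants gives \eqref{mass}.

\emph{Step 4. Global bounds.} This step and the next use only local regularity and the equations. They apply both to the solution just constructed and to any weak solution. Write $S=S(z(t))$ and $D=D(U(t))$.

Since $S$ is bounded, we have $\|S\|^2\le C\|S\|_{L^1}$, and also $\|S\|_{L^1}\le C\|S\|$. Splitting $\mu=(\mu-\ol\mu)+\ol\mu$ and using \eqref{key}, we get
\[
|(S,\mu)|\le C\|S\|\|\nabla\mu\|+C\|S\|_{L^1}(1+\|\nabla\mu\|)\le\frac\kappa2\|\nabla\mu\|^2+C\|S\|_{L^1}.
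\]
By \eqref{q}, $\|S\|_{L^1}=-|\Omega|q'$. So \eqref{energy} and \eqref{monB} give, for a suitable constant $\Lambda>0$,
\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}\big(\Et+\Lambda q\big)+\frac\kappa2D^2\le0\qquad\text{for a.e. }t>0 .
\end{equation}
Hence $\|z\|_V$ and $\alpha\|\bu\|^2$ are bounded on $[0,\infty)$, which completes the verification of Definition \ref{def}. Moreover,
\begin{equation}\label{int}
\int_0^\infty\big(D^2+\|S\|_{L^1}+\|S\|^2\big)\dd t<\infty .
\end{equation}
Equation \eqref{weak} gives
\begin{align}
|\langle\partial_tz,\zeta\rangle|&\le CD\|\nabla\zeta\|+|(S,\zeta)|\qquad\text{for all }\zeta\in V,\label{zt}\\
\alpha\partial_t\bu&=-\mathbb P\Big(\nu(z)\bu+\sum_iz_i\nabla\mu_i\Big)-\mathbb P\big(\eta(z)|\bu|^{r-2}\bu\big).\label{ut}
\end{align}
Part (2) of the theorem follows from \eqref{int}--\eqref{ut} and \eqref{key}.

\emph{Step 5. The pressure.} By Lemma \ref{lem:A}(2) and \eqref{g}, we have $\|\mu_i\nabla z_i\|\le C(1+\|\mu\|_V)$. Hence the field
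\[
\sum_i\mu_i\nabla z_i-\alpha\partial_t\bu-\nu(z)\bu-\eta(z)|\bu|^{r-2}\bu
\]
belongs to $L^{r'}_\loc(L^{r'}(\Omega)^d)$. Its Helmholtz projection vanishes by \eqref{ut}, because $\mu_i\nabla z_i+z_i\nabla\mu_i=\nabla(\mu_iz_i)$. It therefore equals $\nabla\pi$ for a unique $\pi\in L^{r'}_\loc(W^{1,r'}_{(0)}(\Omega))$. \qed

\section{Convergence to a Single Equilibrium}\label{sec4}

The two lemmas of this section concern the free energy alone. For $z\in\cD$ write $\mu[z]=Az-g(z)$, and set
\[
\cD_\Sigma=\{z\in\cD:\ \ol z\in\Sigma,\ \mu[z]\in V\},\qquad\cS_\Sigma=\cS\cap\cD_\Sigma .
\]
A weak solution lies in $\cD_\Sigma$ at almost every time.

\begin{lemma}[Palais--Smale property]\label{lem:PS}
If $z_n\in\cD_\Sigma$ and $\|\nabla\mu[z_n]\|\to0$, then a subsequence converges in $W$ to some $z_*\in\cS_\Sigma$. The set $\cS_\Sigma$ is compact in $W$, and its elements take their values in one compact subset of $\inte K$.
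\end{lemma}

\begin{proof}
By \eqref{key}, the sequence $z_n$ is bounded in $W$ and $\ol{\mu[z_n]}$ is bounded. Along a subsequence, $z_n\to z_*$ uniformly and $\mu[z_n]$ converges in $H$ to a constant $\mu_*$. Then $Az_n\to\mu_*+g(z_*)$ in $H$, so $z_*=R(\mu_*+g(z_*))$ and $z_*\in\cS_\Sigma$.

Since $Az_*$ is bounded, Lemma \ref{lem:A}(1) gives $z_*(\ol\Omega)\subset\inte K$. Consequently $f_i'(z_{n,i})\to f_i'(z_{*,i})$ uniformly. Thus $\Delta z_n\to\Delta z_*$ in $H$, that is, $z_n\to z_*$ in $W$.

Applied to sequences in $\cS_\Sigma$, this proves compactness. The last assertion follows because $(z,x)\mapsto z(x)$ maps the compact set $\cS_\Sigma\times\ol\Omega$ continuously into $\inte K$.
\end{proof}

\begin{lemma}[Gradient inequality near an energy level]\label{lem:LS}
Assume \emph{(H1*)}, and let $a\in\Sigma$ and $E_*\in\mathbb R$. There are $p\in(1,2]$ and $C,\varepsilon>0$ such that
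\begin{equation}\label{LS}
|E(z)-E_*|\le C\big(\|\nabla\mu[z]\|^p+|\ol z-a|\big)
\end{equation}
for all $z\in\cD_\Sigma$ with $|E(z)-E_*|\le\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are $z_n\in\cD_\Sigma$ with
\begin{equation}\label{contra}
n\big(\|\nabla\mu[z_n]\|^{1+1/n}+|\ol{z_n}-a|\big)<|E(z_n)-E_*|\le\frac1n .
\end{equation}
By Lemma \ref{lem:PS}, a subsequence converges in $W$ to some $z_*\in\cS_\Sigma$, with $\ol{z_*}=a$ and $E(z_*)=E_*$. It suffices to prove \eqref{LS}, with some $p\in(1,2]$, for $z\in\cD_\Sigma$ in a $W$-neighborhood of $z_*$, since this contradicts \eqref{contra} for large $n$. We do so by Simon's reduction \cite{Simon}.

The nonlinearities are analytic near the compact set $z_*(\ol\Omega)\subset\inte K$, and $W\subset C(\ol\Omega)^2$. Hence $E$ and $\mu[\,\cdot\,]$ are analytic on a neighborhood of $z_*$ in $W$, with values in $\mathbb R$ and $H$. For small $y\in W_{(0)}$ put
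\[
\mathcal F(y)=E(z_*+y),\qquad M(y)=\mu[z_*+y]-\ol{\mu[z_*+y]} .
\]
Then $\mathcal F'(y)\zeta=(M(y),\zeta)$ and $M(0)=0$. The operator $L=M'(0)$ is a bounded symmetric perturbation of $(-\beta_1\Delta,-\beta_2\Delta)$ on $H_{(0)}$. It is therefore self-adjoint, with domain $W_{(0)}$ and compact resolvent.

Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $\ker L$. Then $L+\Pi:W_{(0)}\to H_{(0)}$ is an isomorphism, so $M+\Pi$ has an analytic local inverse $\Psi$ with $\Psi(0)=0$. The function $\mathcal G=\mathcal F\circ\Psi|_{\ker L}$ is analytic near $0$.

For small $y$ set $\tilde y=\Psi(\Pi y)$. Since $y=\Psi(\Pi y+M(y))$, we have $\|y-\tilde y\|_W\le C\|M(y)\|$. As $M$ is locally Lipschitz, $\|M\|\le C\|M(y)\|$ on the segment joining $y$ to $\tilde y$. Hence
\[
|\mathcal F(y)-\mathcal G(\Pi y)|\le C\|M(y)\|^2,\qquad|\nabla\mathcal G(\Pi y)|\le C\|M(\tilde y)\|\le C\|M(y)\| .
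\]
Applying (T3) to $\mathcal G$, we obtain $|\mathcal F(y)-E_*|\le C\|M(y)\|^p$ for some $p\in(1,2]$.

Finally, for $z\in\cD_\Sigma$ near $z_*$ take $y=z-z_*-(\ol z-a)$. Local Lipschitz continuity and Poincar\'e's inequality give
\[
|E(z)-\mathcal F(y)|\le C|\ol z-a|,\qquad\|M(y)\|\le C\big(\|\nabla\mu[z]\|+|\ol z-a|\big),
\]
and \eqref{LS} follows near $z_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We again write $D(t)=D(U(t))$.

(1) The first assertion follows from $\bu\in L^r(0,\infty;\bL^r_\sigma)$. If $\alpha>0$, testing \eqref{ut} with $\bu$ gives $\alpha\frac{\mathrm d}{\mathrm dt}\|\bu\|^2\le CD^2$. Hence, for a.e. $s$,
\[
\alpha\sup_{t\ge s}\|\bu(t)\|^2\le\alpha D(s)^2+C\int_s^\infty D^2\dd\tau .
\]
By \eqref{int}, the right-hand side tends to zero along a sequence $s\to\infty$.

(2) By \eqref{lyap}, the function $\Et+\Lambda q$ decreases to a finite limit $E_\infty$. Since $q$ and $\alpha\|\bu\|^2$ tend to zero, $E(z(t))\to E_\infty$.

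Let $t_n\to\infty$. By \eqref{int} we can choose $s_n\in(t_n,t_n+1)$ with $z(s_n)\in\cD_\Sigma$ and
\[
\|\nabla\mu[z(s_n)]\|+\|S(z(s_n))\|\to0 .
\]
By Lemma \ref{lem:PS}, along a subsequence $z(s_n)\to z_*\in\cS_\Sigma$ in $W$. Then $E(z_*)=E_\infty$ and $S(z_*)=0$. Since $\partial_tz\in L^2(0,\infty;V^*)$, we have $z(t_n)-z(s_n)\to0$ in $V^*$, and also in $H$ because $z$ is bounded in $V$. Now \eqref{strong} gives $z(t_n)\to z_*$ in $V$.

Thus every sequence $z(t_n)$ with $t_n\to\infty$ has a subsequence converging strongly in $V$ to a point of $\cS_\Sigma$. It follows that $\dist_V(z(t),\omega(z))\to0$, and that $\omega(z)$ is the set of strong limit points. This set is nonempty, closed in $V$, and contained in $\cS_\Sigma$. Compactness in $W$ and uniform separation follow from Lemma \ref{lem:PS}. The assertions about $\omega(\bu,z)$ follow from (1).

(3) The function $\cH=\Et+\Lambda q-E_\infty$ is nonnegative and bounded, and $\cH'\le-\frac\kappa2D^2$. Apply Lemma \ref{lem:LS} with $E_*=E_\infty$ and $a=\lim_{t\to\infty}\ol z(t)$, so that $|\ol z-a|=q$. Since $\alpha\|\bu\|^2$ is bounded and $p\le2$, we have $\alpha\|\bu\|^2\le CD^p$. Hence
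\[
\cH\le C(D^p+q)\qquad\text{for a.e. large }t .
\]
As $q$ is bounded, we may increase $\gamma$ in \eqref{decay} so that $1/p\le\gamma<1$. At each such time, either $\cH\le Cq$, or $\cH\le CD^p$ and then $\cH^\gamma\le C\cH^{1/p}\le CD$. In both cases
\begin{equation}\label{Hg}
\cH^\gamma\le C(D+q^\gamma).
\end{equation}

We claim that $D\in L^1(0,\infty)$. If $\cH$ vanishes at some time, then $D=0$ a.e. afterwards, and the claim holds. Otherwise we argue in the spirit of \cite{HT}. At times when $D>q^\gamma$, inequality \eqref{Hg} gives $\cH^\gamma\le CD$, so that $D\le CD^2\cH^{-\gamma}\le-C(\cH^{1-\gamma})'$. Since $\cH$ is nonincreasing,
\[
D\le q^\gamma-C\frac{\mathrm d}{\mathrm dt}\cH^{1-\gamma}\qquad\text{for a.e. large }t .
\]
Integrating and using \eqref{decay} proves the claim.

For $\zeta\in W$, inequality \eqref{zt} gives
\[
\Big|\frac{\mathrm d}{\mathrm dt}(z,\zeta)\Big|\le C\big(D+\|S(z)\|_{L^1}\big)\|\zeta\|_W ,
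\]
and the right-hand side is integrable on $(0,\infty)$. So $(z(t),\zeta)$ has a limit as $t\to\infty$. Since $W$ is dense in $H$, the set $\omega(z)$ is a single point $z_\infty$. By (2), $z_\infty\in\cS$ and $z(t)\to z_\infty$ in $V$.

Finally, $D\in L^1(0,\infty)\cap L^2(0,\infty)\subset L^{r'}(0,\infty)$. If $\alpha>0$, then \eqref{ut} gives
\[
\|\bu\|_{L^{r'}}+\|\partial_t\bu\|_{L^{r'}}\le C\big(D+\|\bu\|_{L^r}^{r-1}\big),
\]
whence $\bu\in W^{1,r'}(0,\infty;\bL^{r'}_\sigma)$.
\end{proof}

\end{document}
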